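\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\la}{\lambda}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\bN}{\overline{N}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vt}{\vartheta}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Asymptotics of optimal unitary estimation]
{Asymptotics of optimal unitary estimation and port-based teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

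\begin{abstract}
Let $F(N,d)$ be the optimal fidelity of port-based teleportation of a
$d$-dimensional state through $N$ ports or, equivalently, of estimating an
unknown $d\times d$ unitary from $N-1$ uses. We prove that $F(N,d)$ is
asymptotic to an explicit function of $N/d^2$, with relative error $O(1/d)$
in $1-F$, uniformly in $N$. In particular, the constant in the known law
$1-F\asymp d^4/N^2$ is $9\pi^2/125$ in high dimension.

The limit function has a singularity of order $5/2$ at $N=d^2/4$. We find the
behavior of $F$ in the critical window $d=2\sqrt N+sN^{1/6}$ in terms of Airy
functions.

The proofs adapt the method of Borodin, Okounkov, and Olshanski for Plancherel
measures. After poissonization, the optimization problem is solved exactly by
a determinant of Bessel functions. We analyze this solution and then
depoissonize.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

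\subsection{The optimal fidelity}\label{s11}

In \emph{unitary estimation}, a Haar distributed matrix $g\in SU(d)$ is given
as a quantum gate. An algorithm may use the gate $N-1$ times and must output a
guess $\hat g$. Its fidelity is the expectation of
$|\tr(g^{-1}\hat g)|^2/d^2$. In deterministic \emph{port-based teleportation},
introduced by Ishizaka and Hiroshima \cite{IH1,IH2}, two parties share an
entangled state of $N$ pairs of $d$-dimensional systems. The sender measures
and announces one of the $N$ ports, and the receiver keeps that port without
applying any correction. The performance is the entanglement fidelity of the
resulting channel.

The two problems have the same optimal value. Let $\Y^d_N$ be the set of Young
diagrams with $N$ squares and at most $d$ rows. Then this value is
\begin{equation}\label{eF}
F(N,d)=\frac1{d^2}\,\max_{v}\ \sum_{\la\in\Y^d_{N-1}}
\Big(\sum_{\Lambda=\la+\square} v(\Lambda)\Big)^2 ,
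\end{equation}
where $v$ ranges over real functions on $\Y^d_N$ with $\sum v(\Lambda)^2=1$,
and the inner sum is over the diagrams in $\Y^d_N$ containing $\la$. See
\cite{CDS,K,BCDFP} for estimation, \cite{MSSH} for teleportation, and
\cite{YKSQM} for the equivalence. Formula \eqref{eF} is the only fact from
quantum information theory that we use.

It is known that $F(N,2)=\cos^2\frac{\pi}{N+2}$, that $F(N,d)\le N/d^2$, and
that equality holds in the last bound for $N\le d$, see \cite{IH2,I,MSSH}. For
fixed $d\ge 2$, the error $1-F$ is of order $N^{-2}$, see Kahn \cite{K} and
Christandl, Leditzky, Majenz, Smith, Speelman, and Walter \cite{CLMSSW}. The
latter authors related its coefficient to the first Dirichlet eigenvalue of a
simplex and bounded it between multiples of $d^2$ and $d^5$. The protocol of
Yang, Renner, and Chiribella \cite{YRC} and the lower bound of Haah, Kothari,
O'Donnell, and Tang \cite{HKOT} give the correct order,
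\begin{equation}\label{eOrder}
1-F(N,d)\asymp d^4/N^2 \qquad\text{for } N\gg d^2,
\end{equation}
see \cite{YKSQM}. The exact coefficient for $d=3$, and further bounds for all
$d$, were obtained in \cite{YYM}.

These results leave two questions, compare the concluding discussion in
\cite{CLMSSW}. What is the limit of $F(N,d)$ when $N/d^2$ is fixed and
$d\to\infty$? And what is the constant in \eqref{eOrder} for large $d$? As far
as we know, neither has been answered before. Theorem~\ref{t2} below answers
both. The answer exhibits a phase transition at $N=d^2/4$, and
Theorem~\ref{t3} describes its critical window.

Our method comes from the paper of Borodin, Okounkov, and Olshanski \cite{BOO}
on Plancherel measures. There, letting the number of squares fluctuate turns a
measure on diagrams into a determinantal process built from Bessel functions,
and the fixed size is restored after the asymptotic analysis. We show that the
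same can be done for the \emph{maximizer} in \eqref{eF}.

\subsection{Poissonization and the exact formula}\label{s12}

Put $V_N=\ell^2(\Y^d_N)$ and $V=\bigoplus_{N\ge0}V_N$, over the reals, with
basis $\{\delta_\la\}$. Define
$$
U\delta_\la=\sum_{\Lambda=\la+\square}\delta_\Lambda\,,\qquad D=U^*,\qquad
L\delta_\la=|\la|\,\delta_\la\,,
$$
where only diagrams with at most $d$ rows appear. Let $a_N$ be the norm of
$U:V_{N-1}\to V_N$, and put $a_0=0$. Then \eqref{eF} reads
$$
F(N,d)=a_N^2/d^2 .
$$

We replace the constraint $|\la|=N$ by a Lagrange multiplier. For $z>0$, the
\emph{poissonized problem} is to find the bottom of the spectrum of
$$
H_z=L-z(U+D).
$$
Remark \ref{r11} explains the name. The real zeros of the function
$\mu\mapsto J_{-\mu}(2z)$, where $J_\nu$ is the Bessel function, form a
sequence
$$
\mu_1<\mu_2<\mu_3<\dots,
$$
see the Appendix. Let $\psi_k$ be the function $x\mapsto J_{x-\mu_k}(2z)$ on
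$\N=\{1,2,\dots\}$, normalized in $\ell^2(\N)$. We encode a diagram by the
numbers $x_i=\la_i+d+1-i$, $i=1,\dots,d$.

\begin{theorem}\label{t1}
The spectrum of $H_z$ is discrete. Its lowest eigenvalue is simple and equals
\begin{equation}\label{eE}
E(z)=\sum_{k=1}^d(\mu_k-k),
\end{equation}
and the next eigenvalue is $E(z)+\mu_{d+1}-\mu_d$. A unit eigenvector for
$E(z)$ is
$$
\Psi_z(\la)=\det\big[\psi_k(x_i)\big]_{1\le i,k\le d}\,.
$$
Under the probability measure $\Psi_z^2$, the set $\{x_1,\dots,x_d\}$ is a
determinantal process with kernel
$\KK(x,y)=\sum_{k=1}^d\psi_k(x)\psi_k(y)$.
\end{theorem}

\begin{remark}\label{r11}
Without the bound on the number of rows, the ground state of $H_z$ is
proportional to $\la\mapsto z^{|\la|}\dim\la/|\la|!$. Its square is the
poissonized Plancherel measure with parameter $z^2$. The kernel $\KK$ is a
version, with a wall, of the discrete Bessel kernel
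$\sum_{s\ge1}J_{x+s}J_{y+s}$ of \cite{BOO}. The description of the latter as a
spectral projection of a difference operator is taken from \cite{BO}.
\end{remark}

\begin{remark}
Our measure $\Psi_z^2$ is not the poissonized Plancherel measure conditioned to
have at most $d$ rows. The wall is imposed on the operator. This is why the
orders of the Bessel functions are not integers.
\end{remark}

\subsection{The limit curve}\label{s13}

Define a function $f:[0,\infty)\to[0,1)$ as follows. For $c\le 1/4$, put
$f(c)=c$. For $c\ge1/4$, use the parametrization
\begin{equation}\label{ef}
\begin{aligned}
c&=\frac\pi4\,
\frac{\phi\,(1+2\cos^2\phi)-3\sin\phi\cos\phi}{(\sin\phi-\phi\cos\phi)^2}
-\frac12\,,\\
f(c)&=\frac14\left(\frac{\phi-\sin\phi\cos\phi}{\sin\phi-\phi\cos\phi}\right)^2 .
\end{aligned}
\end{equation}
As $\phi$ decreases from $\pi$ to $0$, the number $c$ increases from $1/4$ to
$\infty$, see Lemma \ref{l32}. For example, $f(1/2)\approx0.473$ and
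$f(1)\approx0.724$.

\begin{theorem}\label{t2}
There is an absolute constant $C$ such that for all $d\ge C$ and all $N\ge1$
$$
\left|\frac{1-F(N,d)}{1-f(N/d^2)}-1\right|\le\frac Cd\,.
$$
\end{theorem}

In particular, $F(N,d)\to f(c)$ when $d\to\infty$ and $N/d^2\to c$. Since the
error is relative and uniform in $N$, we may also expand \eqref{ef} at
$\phi=0$, see \eqref{eSmall}. This gives the following

\begin{corollary}
For $d\ge C$ and $N\ge d^2$,
$$
1-F(N,d)=\frac{9\pi^2}{125}\,\frac{d^4}{N^2}
\left(1+O\Big(\frac1d+\frac{d^2}N\Big)\right),
$$
with an absolute implied constant.
\end{corollary}

\begin{remark}
Thus the least number of ports, or of uses of the gate, that achieves fidelity
$1-\varepsilon$ is
$$
\Big(\frac{3\pi}{5\sqrt5}+o(1)\Big)\frac{d^2}{\sqrt\varepsilon}
\approx0.843\,\frac{d^2}{\sqrt\varepsilon}
$$
as $d\to\infty$ and $\varepsilon\to0$, at any relative rate. For a fixed
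$d\ge4$ we do not obtain a closed formula for the coefficient of $N^{-2}$.
\end{remark}

\subsection{Behavior near the threshold and Airy functions}\label{s14}

By Theorem \ref{t2}, the bound $F\le N/d^2$ is asymptotically attained up to
$N=d^2/4$, far beyond the range $N\le d$ in which it is an equality. Expanding
\eqref{ef} at $\phi=\pi$, we see that it is not attained beyond this point:
\begin{equation}\label{e52}
c-f(c)\sim\frac{32}{15\pi}\Big(c-\frac14\Big)^{5/2},\qquad c\downarrow\frac14\,.
\end{equation}
To describe the transition, introduce the function
$$
\Theta(s)=\frac1{\pi^2}\int_s^\infty\frac{(t-s)\,dt}{\Ai(t)^2+\Bi(t)^2}\,,
$$
where $\Ai$ and $\Bi$ are the Airy functions.

\begin{theorem}\label{t3}
Let $N,d\to\infty$ in such a way that $(d-2\sqrt N)/N^{1/6}\to s\in\R$. Then
$$
F(N,d)=\frac{N-N^{1/6}\big(\Theta(s)+o(1)\big)}{d^2}\,.
$$
\end{theorem}

\begin{remark}
We have $\Theta(s)\sim\frac4{15\pi}|s|^{5/2}$ as $s\to-\infty$, in agreement
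with \eqref{e52}. The window in Theorem \ref{t3} is the one in which the number
of rows of a Plancherel diagram fluctuates \cite{BDJ,BOO}. The same threshold
$d=2\sqrt N$ occurs in quantum color coding \cite{HHH}. Here, however, the
crossover is not given by the Tracy--Widom distribution.
\end{remark}

\subsection{Depoissonization}\label{s15}

Heuristically, $E(z)\approx\min_N(N-2za_N)$, so that $a_N$ should be recovered
from $E(z)$ by a Legendre transform. Mean energy constraints have been treated
by Lagrange multipliers in the estimation of group actions before, see
\cite{H}. Two difficulties arise when one wants a statement about a fixed $N$.

First, $H_z$ couples all the spaces $V_n$, whereas $a_N$ involves only two of
them. We therefore have to spread an optimal vector over many levels without
losing its quality. This is possible because the commutator $DU-UD$ is a
projection. Second, a Legendre transform sees only the concave envelope of the
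sequence $a_N$. To reach an individual $N$, we show that $|\la|$ is
concentrated under $\Psi_z^2$, using the spectral gap from Theorem \ref{t1}.
Then we use monotonicity in $N$, in the spirit of Johansson's
depoissonization lemma \cite{J}. The monotone sequence is $a_N$ in
Theorem \ref{t2}, and $N-a_N^2$ in Theorem \ref{t3}.

\subsection{Organization of the paper}

In Section \ref{s2} we prove Theorem \ref{t1} and establish the two
consequences of commutation relations that are needed for depoissonization.
Theorem \ref{t2} is proved in Section \ref{s3}. Theorem \ref{t3} and its
poissonized version, Theorem \ref{t4}, are proved in Section \ref{s4}. The
Appendix contains the facts about Bessel functions as functions of their order.

We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and
$A\asymp B$ if also $B\lesssim A$.

\section{The poissonized problem}\label{s2}

\subsection{Proof of Theorem \ref{t1}}\label{s21}

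Let $\{e_x\}$ be the standard basis of $\ell^2(\N)$, and let
$$
Xe_x=x\,e_x\,,\qquad Se_x=e_{x+1}\,.
$$
For an operator $B$ in $\ell^2(\N)$, let
$\widehat B=\sum 1\otimes\dots\otimes B\otimes\dots\otimes1$ be the induced
operator in $\bigwedge^d\ell^2(\N)$. The map $B\mapsto\widehat B$ preserves
commutators.

Identify $\delta_\la$ with $e_{x_1}\wedge\dots\wedge e_{x_d}$. Increasing one
$x_i$ by $1$ either gives zero, or adds a square to $\la$ and preserves the
order of the factors. Hence
\begin{equation}\label{eWedge}
U=\widehat S,\qquad D=\widehat{S^*},\qquad L=\widehat X-\tfrac12d(d+1),
\end{equation}
and therefore
$$
H_z=\widehat h-\tfrac12d(d+1),\qquad h=X-z(S+S^*).
$$

The operator $h$ is a bounded perturbation of $X$, so it has compact resolvent.
Its eigenvalue equation is
$$
z\,\psi(x-1)+z\,\psi(x+1)=(x-\mu)\,\psi(x),\quad x\ge1,\qquad\psi(0)=0 .
$$
By the recurrence $J_{\nu-1}(2z)+J_{\nu+1}(2z)=\frac\nu zJ_\nu(2z)$, the
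function $J_{x-\mu}(2z)$ solves the difference equation. It is not identically
zero, and it decays faster than exponentially because
$J_\nu(2z)\sim z^\nu/\Gamma(\nu+1)$ as $\nu\to+\infty$. The Wronskian of two
solutions is constant, so any two square summable solutions are proportional.
Thus $\mu$ is an eigenvalue exactly when $J_{-\mu}(2z)=0$, and the $\psi_k$
form an orthonormal eigenbasis of $h$.

It follows that the vectors $\psi_{k_1}\wedge\dots\wedge\psi_{k_d}$,
$k_1<\dots<k_d$, form an eigenbasis of $\widehat h$, with eigenvalues
$\mu_{k_1}+\dots+\mu_{k_d}$. This gives the two lowest eigenvalues and the
formula for $\Psi_z$. Finally, $\Psi_z(\la)^2=\det[\KK(x_i,x_j)]$, and $\KK$ is
an orthogonal projection of rank $d$. Summing out variables in the usual way
gives determinantal correlation functions. \qed

\subsection{The commutator of $U$ and $D$}\label{s22}

By \eqref{eWedge}, we have $\|U\|\le d$, so $a_N\le d$. Since $S^*S-SS^*$ is
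the projection onto $e_1$,
\begin{equation}\label{eComm}
DU-UD=P,
\end{equation}
where $P$ is the projection onto the span of the diagrams with fewer than $d$
rows. This is the truncated form of the relation $DU-UD=1$ of \cite{S}.
In particular,
\begin{equation}\label{eHypo}
\|Dw\|^2\le\|Uw\|^2\le\|Dw\|^2+\|w\|^2,\qquad w\in V.
\end{equation}

\begin{lemma}\label{l21}
The sequences $a_N$ and $\Delta_N=N-a_N^2$ are nonnegative and nondecreasing.
Also, $a_N^2=N$ for $N\le d$.
\end{lemma}

\begin{proof}
On $V_N$, the largest eigenvalues of $UD$ and $DU$ are $a_N^2$ and $a_{N+1}^2$.
Hence \eqref{eComm} gives $a_N^2\le a_{N+1}^2\le a_N^2+1$. The second
inequality is an equality for $N<d$, because then $P=1$ on $V_N$.
\end{proof}

The next lemma spreads an optimal vector upwards and downwards.

\begin{lemma}\label{l22}
{\rm(i)} For every $n\ge0$ there are unit vectors $w_j\in V_{n+j}$, $j\ge0$,
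such that $\langle w_{j+1},Uw_j\rangle\ge a_{n+1}$ for all $j$.

{\rm(ii)} Let $N\ge1$ and $b=\lfloor a_N^2\rfloor$. There are unit vectors
$u_i\in V_{N-b+i}$, $0\le i\le b$, such that
$\langle u_i,Uu_{i-1}\rangle\ge\sqrt i$ for $1\le i\le b$.
\end{lemma}

\begin{proof}
(i) Choose $w_0$ with $\|Uw_0\|=a_{n+1}$, and put $w_{j+1}=Uw_j/\|Uw_j\|$.
By \eqref{eHypo},
$$
\|Uw_{j+1}\|\ge\|Dw_{j+1}\|\ge\langle w_j,Dw_{j+1}\rangle=\|Uw_j\| .
$$
So $\langle w_{j+1},Uw_j\rangle=\|Uw_j\|\ge a_{n+1}$.

(ii) Choose $u_b$ with $\|Du_b\|=a_N$, and put $u_{i-1}=Du_i/\|Du_i\|$. Then
$\langle u_i,Uu_{i-1}\rangle=\|Du_i\|$ and, by \eqref{eHypo},
$$
\|Du_{i-1}\|^2\ge\|Uu_{i-1}\|^2-1\ge\|Du_i\|^2-1 .
$$
By descending induction, $\|Du_i\|^2\ge i$. In particular, all the $u_i$ are
well defined.
\end{proof}

\subsection{Fluctuations of the number of squares}\label{s23}

Write $\Psi=\Psi_z=\sum_n\Psi^{(n)}$ with $\Psi^{(n)}\in V_n$. The numbers
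$p_n=\|\Psi^{(n)}\|^2$ form the distribution of $|\la|$ under $\Psi^2$. Let
$\bN=\bN(z)$ be its mean and $\sigma=\sigma(z)$ its standard deviation. All
moments are finite by the decay of the $\psi_k$.

\begin{lemma}\label{l23}
We have
$$
\sigma^2\le\frac{zd}{\mu_{d+1}-\mu_d}\le zd .
$$
The function $\bN(z)$ is continuous, and $\bN(z)\to0$ as $z\to0$.
\end{lemma}

\begin{proof}
The vector $\Phi=(L-\bN)\Psi$ is orthogonal to $\Psi$ and has norm $\sigma$.
From $[L,U]=U$ we get $(H_z-E(z))\Phi=z(U-D)\Psi$. By Theorem \ref{t1},
$$
(\mu_{d+1}-\mu_d)\,\sigma^2\le\langle\Phi,(H_z-E(z))\Phi\rangle
=z\langle\Psi,[L,U]\Psi\rangle=z\langle\Psi,U\Psi\rangle\le zd .
$$
Also $\mu_{d+1}-\mu_d\ge1$, by Corollary \ref{cA}.

The simple eigenvalue $E(z)$ is smooth in $z$, and
$E'(z)=-\langle\Psi,(U+D)\Psi\rangle$. So $\bN=E(z)-zE'(z)$ is continuous.
Testing $H_z$ on the empty diagram gives $E(z)\le0$, whence $\bN\le2zd$.
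\end{proof}

\section{The limit curve}\label{s3}

\subsection{Depoissonization}\label{s31}

The following lemma makes the heuristic of Section \ref{s15} precise. It holds
for all $d$ and $z$, and its first part is an explicit upper bound on the
fidelity for every $N$ and $d$.

\begin{lemma}\label{l31}
Let $z>0$ and $\eta=3(zd)^{1/3}$.

{\rm(i)} For every $n\ge0$, we have $n-2za_{n+1}\ge E(z)-\eta$.

{\rm(ii)} There is an $n\ge0$ with $|n-\bN|\le2\sigma$ and
$n-2za_{n+1}\le E(z)+\eta$.
\end{lemma}

\begin{proof}
(i) We combine the vectors of Lemma \ref{l22}(i) with the sine weights familiar
from phase estimation \cite{BDM}. For $\ell\ge1$ put
$$
\Phi=\sum_{j=0}^{\ell-1}\gamma_jw_j\,,\qquad
\gamma_j=\sqrt{\frac2{\ell+1}}\,\sin\frac{\pi(j+1)}{\ell+1}\,.
$$
Then $\|\Phi\|=1$, $\sum j\gamma_j^2=(\ell-1)/2$, and
$\sum\gamma_j\gamma_{j+1}=\cos\frac\pi{\ell+1}$. Since $a_{n+1}\le d$,
\begin{align*}
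E(z)\le\langle\Phi,H_z\Phi\rangle
&\le n+\frac{\ell-1}2-2za_{n+1}\cos\frac\pi{\ell+1}\\
&\le n-2za_{n+1}+\frac{\ell-1}2+\frac{\pi^2zd}{(\ell+1)^2}\,.
\end{align*}
For $\ell=\lceil\eta\rceil$, the last two terms add up to at most
$(\frac32+\frac{\pi^2}9)(zd)^{1/3}\le\eta$.

(ii) We have
$2\langle\Psi^{(n)},U\Psi^{(n-1)}\rangle\le a_n(p_{n-1}+p_n)$ and
$a_n\le a_{n+1}$. Therefore
$$
E(z)=\langle\Psi,H_z\Psi\rangle\ge\sum_{n\ge0}p_n\,(n-2za_{n+1}).
$$
Let $n$ be random with distribution $\{p_n\}$. The variable
$n-2za_{n+1}-E(z)+\eta$ is nonnegative by (i) and has mean at most $\eta$. So
it exceeds $2\eta$ with probability at most $1/2$. By Chebyshev's inequality,
$|n-\bN|>2\sigma$ with probability at most $1/4$. Hence some $n$ avoids both
events.
\end{proof}

\subsection{A variational problem}\label{s32}

For a nonnegative function $u\in L^2[0,\pi]$ with $\frac1\pi\int_0^\pi u=1$, set
$$
Q(u)=\frac1{2\pi}\int_0^\pi u(p)^2\,dp-\frac12\,,\qquad
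R(u)=\frac1\pi\int_0^\pi u(p)\cos p\,dp .
$$
For $\zeta>0$, let
$$
e(\zeta)=\min_u\big(Q(u)-2\zeta R(u)\big).
$$
Up to a constant, we are minimizing $\frac1{2\pi}\|u-2\zeta\cos p\|^2$ over a
closed convex set. The unique minimizer is
$$
u_\zeta(p)=(\beta+2\zeta\cos p)_+\,,
$$
where $\beta$ is determined by the normalization. Indeed,
$u_\zeta-\beta-2\zeta\cos p$ is nonnegative and vanishes where $u_\zeta>0$, so
its inner product with $u-u_\zeta$ is nonnegative for every admissible $u$. Put
$c(\zeta)=Q(u_\zeta)$ and $r(\zeta)=R(u_\zeta)$.

\begin{lemma}\label{l32}
The function $c(\zeta)$ is an increasing homeomorphism of $(0,\infty)$, and
$f(c(\zeta))=r(\zeta)^2$. For all $c,\zeta>0$,
\begin{equation}\label{eLeg}
c-e(\zeta)\ge2\zeta\sqrt{f(c)}\,,\quad\text{with equality if } c=c(\zeta).
\end{equation}
Moreover, for all $c,\zeta>0$,
\begin{equation}\label{eScales}
1+\zeta^{1/3}\asymp1+c(\zeta),\qquad 1-f(c)\asymp(1+c)^{-2},\qquad
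f'(c)\asymp(1+c)^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\le1/2$ we have $\beta=1$, $c(\zeta)=\zeta^2$, and $r(\zeta)=\zeta$.
For $\zeta\ge1/2$ we have $u_\zeta=2\zeta(\cos p-\cos\phi)_+$, where
$\phi\in(0,\pi]$ is determined by
$$
2\zeta(\sin\phi-\phi\cos\phi)=\pi .
$$
Integration gives
\begin{gather*}
r(\zeta)=\frac\zeta\pi(\phi-\sin\phi\cos\phi),\\
c(\zeta)+\frac12=\frac{\zeta^2}\pi
\big(\phi(1+2\cos^2\phi)-3\sin\phi\cos\phi\big),
\end{gather*}
which is \eqref{ef}. As $\phi\to0$, up to factors $1+O(\phi^2)$,
\begin{equation}\label{eSmall}
\zeta\sim\frac{3\pi}{2\phi^3}\,,\qquad c+\frac12\sim\frac{3\pi}{5\phi}\,,\qquad
1-r^2\sim\frac{\phi^2}5\,.
\end{equation}

Let $\zeta<\zeta'$. The minimizers $u_\zeta$ and $u_{\zeta'}$ are distinct, and
testing each in the other's problem gives
$$
2\zeta\,\big(r(\zeta')-r(\zeta)\big)<c(\zeta')-c(\zeta)
<2\zeta'\big(r(\zeta')-r(\zeta)\big).
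$$
Hence $r$ and $c$ are strictly increasing, and $dr/dc=1/(2\zeta)$. With
\eqref{eSmall}, this proves the first sentence of the lemma and shows that
$f'=r/\zeta$.

If $c=c(\zeta')$, then \eqref{eLeg} says that
$Q(u_{\zeta'})-2\zeta R(u_{\zeta'})\ge e(\zeta)$, which holds by definition.
The relations \eqref{eScales} hold for large $c$ by \eqref{eSmall}. They hold
for bounded $c$ by continuity, since $r<1$, $r/\zeta>0$, and $r/\zeta=1$ for
$\zeta\le1/2$.
\end{proof}

\subsection{Asymptotics of the poissonized problem}\label{s33}

All our errors will be measured in terms of
$$
\rho=\rho(z)=d+(zd^2)^{1/3}.
$$
Note that $\eta\le3\rho$.

\begin{proposition}\label{p33}
For all $d\ge1$ and $z>0$,
\begin{align}
|E(z)-d^2e(z/d)|&\lesssim\rho, \label{eA}\\
\sigma&\lesssim\rho, \label{eB}\\
d\rho&\lesssim\bN+d^2 . \label{eC}
\end{align}
\end{proposition}

\begin{proof}
Consider the function
\begin{equation}\label{eN0}
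\cN_0(\mu)=\frac1\pi\int_0^\pi(\mu+2z\cos p)_+\,dp ,
\end{equation}
and let $m:[0,\infty)\to[-2z,\infty)$ be its inverse. By Corollary \ref{cA},
\begin{equation}\label{eBS}
m(k-\tfrac14)\le\mu_k\le m(k).
\end{equation}
Since $2-2\cos p\asymp p^2$ on $[0,\pi]$, we have
$\cN_0(\omega-2z)\asymp\min(\omega,\omega^{3/2}z^{-1/2})$ for $\omega>0$.
Inverting this relation and putting $\omega_k=\mu_k+2z$, we get
\begin{equation}\label{eOm}
m(\kappa)+2z\asymp\kappa+(z\kappa^2)^{1/3},\qquad
\omega_k\asymp k+(zk^2)^{1/3}.
\end{equation}

We first prove \eqref{eA}. By \eqref{eBS}, both $\sum_{k\le d}\mu_k$ and
$\int_0^dm(\kappa)\,d\kappa$ lie between $\sum_{k\le d}m(k-1)$ and
$\sum_{k\le d}m(k)$. These two sums differ by $m(d)+2z\lesssim\rho$. So, by
\eqref{eE},
$$
E(z)=\int_0^dm(\kappa)\,d\kappa-\frac{d^2}2+O(\rho).
$$
Put $g(p)=(m(d)+2z\cos p)_+$. Its mean on $[0,\pi]$ is $d$, so
$g=d\,u_{z/d}$. Integrating by parts, and then using
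$g^2=g\cdot(m(d)+2z\cos p)$, we find
\begin{align*}
\int_0^dm(\kappa)\,d\kappa&=d\,m(d)-\frac1{2\pi}\int_0^\pi g^2\,dp\\
&=\frac1{2\pi}\int_0^\pi g^2\,dp-\frac{2z}\pi\int_0^\pi g\cos p\,dp
=d^2\Big(e(z/d)+\frac12\Big).
\end{align*}
This proves \eqref{eA}.

Next, the sequence $\mu_k$ is concave by Corollary \ref{cA}. Hence for every
integer $A\ge2$,
$$
\mu_{d+1}-\mu_d\ge\frac{\omega_{Ad}-\omega_d}{Ad}\,.
$$
By \eqref{eOm}, $\omega_{Ad}\gtrsim A^{2/3}\rho$ and $\omega_d\lesssim\rho$.
Taking for $A$ a large absolute constant, we get
$\mu_{d+1}-\mu_d\gtrsim\rho/d$. Now Lemma \ref{l23} gives
$\sigma^2\lesssim zd^2/\rho\le\rho^2$, which is \eqref{eB}.

Finally, consider the nonnegative operators $\widehat X=L+\frac12d(d+1)$ and
$T=2d-U-D$. The operator $\widehat X+zT$ has ground state $\Psi_z$ and lowest
eigenvalue
$$
G(z)=\sum_{k\le d}\omega_k\asymp d\,\rho(z).
$$
For $0<\delta<1$, testing $\widehat X+\delta zT$ on $\Psi_z$ gives
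$$
G(\delta z)\le\bN+d^2+\delta\,G(z).
$$
On the other hand,
$G(\delta z)\gtrsim d\,\rho(\delta z)\ge\delta^{1/3}d\,\rho(z)$. Taking for
$\delta$ a small absolute constant, we obtain \eqref{eC}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}\label{s34}

Put $c=N/d^2$ and
$$
c_\pm=c\pm A\,\frac{1+c}d\,,
$$
where $A$ is a large absolute constant, and assume that $d\ge2A$. The implied
constants below do not depend on $A$. We claim that
\begin{equation}\label{eSand}
f\big(\max(c_-,0)\big)\le F(N,d)\le f(c_+).
\end{equation}

For the upper bound, choose $\zeta$ with $c(\zeta)=c_+$ and put $z=\zeta d$.
By \eqref{eScales},
$$
\rho=d(1+\zeta^{1/3})\lesssim d(1+c_+)\lesssim d(1+c).
$$
Lemma \ref{l31}(i) with $n=N-1$, together with \eqref{eA}, gives
$$
2za_N\le N-d^2e(\zeta)+O(\rho).
$$
Divide by $d^2$ and recall that $a_N=d\sqrt F$. If $A$ is large enough, we
obtain
$$
2\zeta\sqrt{F}\le c_+-e(\zeta)=2\zeta\sqrt{f(c_+)}\,,
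$$
by the case of equality in \eqref{eLeg}.

For the lower bound we may assume $c_->0$, so that $N>Ad$. By \eqref{eB}, there
is an absolute constant $C_1$ with $2\sigma\le C_1\rho$. By Lemma \ref{l23},
the function
$$
z\mapsto\bN(z)+C_1\rho(z)+1
$$
is continuous, tends to $C_1d+1$ as $z\to0$, and tends to infinity as
$z\to\infty$. If $A\ge C_1+1$, it takes the value $N$ at some $z=\zeta d$. For
this $z$ we have $\bN\le N$, so $\rho\lesssim d(1+c)$ by \eqref{eC}.

The integer $n$ provided by Lemma \ref{l31}(ii) satisfies
$N-1-2C_1\rho\le n\le N-1$. By the monotonicity of $a_n$ and \eqref{eA},
$$
2za_N\ge2za_{n+1}\ge n-E(z)-\eta\ge N-d^2e(\zeta)-O(\rho).
$$
If $A$ is large enough, this and \eqref{eLeg} give
$$
2\zeta\sqrt F\ge c_--e(\zeta)\ge2\zeta\sqrt{f(c_-)}\,.
$$
This proves \eqref{eSand}.

Now fix $A$. Since $d\ge2A$, we have $1+c'\asymp1+c$ for all $c'$ between
$c_-$ and $c_+$. So \eqref{eSand} and \eqref{eScales} yield
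$$
|F(N,d)-f(c)|\lesssim\frac{1+c}d\,(1+c)^{-3}\lesssim\frac{1-f(c)}d\,,
$$
which is the assertion of the theorem. \qed

\section{The critical window}\label{s4}

\subsection{Results and strategy of proof}\label{s41}

Theorem \ref{t3} concerns the quantity $\Delta_N=N-a_N^2$. Its poissonized
counterpart is
$$
\cE(z)=E(z)+z^2 .
$$

\begin{theorem}\label{t4}
Let $z,d\to\infty$ in such a way that $(d-2z)/z^{1/3}\to s\in\R$. Then
$z^{-1/3}\cE(z)\to\Theta(s)$.
\end{theorem}

The error in Lemma \ref{l31} is of order $N^{1/3}$ in this regime, while
$\Delta_N$ is of order $N^{1/6}$. So we need a finer comparison, in which the
sine weights are replaced by Poisson weights.

\begin{lemma}\label{l41}
Let $N\ge1$, $z>0$, $b=\lfloor a_N^2\rfloor$, and $q_i=e^{-z^2}z^{2i}/i!$. Then
\begin{gather}
\cE(z)\ge\Delta_N\sum_{n\ge N}p_n\,,\qquad
\sqrt{\bN}\ge z-\sqrt{\cE(z)}\,, \label{eLow}\\
\cE(z)\le N-b+\frac{z^2q_b}{q_0+\dots+q_b}\,. \label{eUp}
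\end{gather}
\end{lemma}

\begin{proof}
We have the identity
$$
H_z+z^2=(L-UD)+(D-z)^*(D-z),
$$
and $L-UD\ge\Delta_n\ge0$ on $V_n$. Therefore
$$
\cE(z)\ge\sum_np_n\Delta_n+\|(D-z)\Psi\|^2 .
$$
Since $\Delta_n$ is nondecreasing, this gives the first inequality in
\eqref{eLow}. It also gives $\|D\Psi\|\ge z-\sqrt{\cE(z)}$. As
$\bN\ge\|D\Psi\|^2$, the second inequality follows.

Now take the vectors of Lemma \ref{l22}(ii) and put
$\Phi=\sum_{i=0}^b\sqrt{q_i}\,u_i$. Using
$z\sqrt{i\,q_iq_{i-1}}=i\,q_i=z^2q_{i-1}$, we get
\begin{align*}
\langle\Phi,(H_z+z^2)\Phi\rangle
&\le\sum_{i=0}^bq_i\,(N-b+i+z^2)-2z\sum_{i=1}^b\sqrt{i\,q_iq_{i-1}}\\
&=(N-b)\|\Phi\|^2+z^2q_b\,.
\end{align*}
This proves \eqref{eUp}.
\end{proof}

\begin{corollary}\label{c42}
We have $\cE(z)=\sum_{k>d}(k-\mu_k)$.
\end{corollary}

\begin{proof}
Fix $z$ and apply the lemma with $N=d$, so that $b=d$ by Lemma \ref{l21}. We
see that $\cE(z)\to0$ as $d\to\infty$. The $\mu_k$ do not depend on $d$, so
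\eqref{eE} gives $\sum_{k\ge1}(k-\mu_k)=z^2$. Add \eqref{eE} to this.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}\label{s42}

We use the increasing function $\cN$ of Proposition \ref{pA}, for which
$\cN(\mu_k)=k$. By part (a) of that proposition,
$$
k-\mu_k=\cN(-\mu_k)>0 .
$$
Put $\mu_*=2z+(s-1)z^{1/3}$. By part (d), $\cN(-\mu_*)\le B$ for large $z$,
with $B$ depending only on $s$. Hence $\cN(\mu_*)\le\mu_*+B<d$ for large $z$.
For $k>d$ it follows that $\mu_k>\mu_*$, and so $k-B\le\mu_k<k$. Thus
$$
\cN(-k)\le k-\mu_k\le\cN(-k+B),\qquad k>d .
$$
Sum over $k>d$, divide by $z^{1/3}$, and use Corollary \ref{c42}. By part (d)
and dominated convergence, the two outer sums tend to the same integral,
$$
\frac1\pi\int_s^\infty\chi(t)\,dt ,
$$
where $\chi$ is defined in \eqref{eChi}. This integral equals $\Theta(s)$.
\qed

\subsection{Depoissonization and proof of Theorem \ref{t3}}\label{s43}

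Put $z_\pm=\sqrt N\pm N^{1/8}$. Since $N^{1/8}=o(N^{1/6})$, Theorem \ref{t4}
applies to both values and gives
$$
\cE(z_\pm)=N^{1/6}\big(\Theta(s)+o(1)\big).
$$

First take $z=z_+$. As $\sqrt{\cE(z)}=O(N^{1/12})$, the second inequality in
\eqref{eLow} gives $\bN\ge N+N^{5/8}$ for large $N$. By Lemma \ref{l23},
$\sigma^2\le zd=O(N)$. Chebyshev's inequality now shows that
$\sum_{n\ge N}p_n\to1$, and the first inequality in \eqref{eLow} yields
\begin{equation}\label{eDup}
\Delta_N\le N^{1/6}\big(\Theta(s)+o(1)\big).
\end{equation}

Now take $z=z_-$. By \eqref{eDup}, we have $b=N-O(N^{1/6})$, so
$b-z^2\ge N^{5/8}$ for large $N$. By the Chernoff bound for the Poisson
distribution, $\sum_{i\ge b}q_i\le\exp(-\gamma N^{1/4})$ for some $\gamma>0$.
So the last term in \eqref{eUp} tends to zero, and
$$
\Delta_N\ge N-b-1\ge\cE(z_-)-1-o(1)=N^{1/6}\big(\Theta(s)+o(1)\big).
$$
Since $d^2F(N,d)=N-\Delta_N$, the theorem is proved. \qed

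\appendix

\section{Bessel functions as functions of the order}\label{sA}

The material of this Appendix is essentially classical. The comparison of the
phase with $\cN_0$ follows the argument used in \cite{FLPS} to count zeros of
Bessel functions.

\subsection{Modulus and phase}

For $\nu\in\R$ and $x>0$, write
$$
J_\nu(x)=M_\nu(x)\sin\vt_\nu(x),\qquad Y_\nu(x)=-M_\nu(x)\cos\vt_\nu(x),
$$
where $M_\nu>0$ and $\vt$ is the smooth branch fixed by
\begin{equation}\label{eInf}
\vt_\nu(x)=x-\frac{\pi\nu}2+\frac\pi4+o(1),\qquad x\to\infty .
\end{equation}
For $\nu\ge0$, this is the branch with $\vt_\nu(0+)=0$. The Wronskian and the
reflection formula for Hankel functions give
\begin{equation}\label{eW}
\partial_x\vt_\nu=\frac2{\pi xM_\nu^2}\,,\qquad\vt_{-\nu}=\vt_\nu+\pi\nu,
\end{equation}
see Sections 10.4 and 10.18 of \cite{DLMF}. Put
$$
I(\nu)=\int_0^\infty K_0(2x\sinh t)\,e^{-2\nu t}\,dt ,
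$$
where $K_0$ is the modified Bessel function, which is positive and decreasing.
The formulas of Nicholson and Watson (\cite{W}, Section 13.73) state that
\begin{equation}\label{eNich}
M_\nu^2=\frac4{\pi^2}\big(I(\nu)+I(-\nu)\big),\qquad
M_\nu^2\,\partial_\nu\vt_\nu=-\frac4\pi\,I(\nu).
\end{equation}
Using $\sinh t\ge t$ and
$\int_0^\infty K_0(\alpha t)\cosh(\beta t)\,dt=\pi/(2\sqrt{\alpha^2-\beta^2})$,
we get
\begin{equation}\label{eM}
M_\nu(x)^2\le\frac2{\pi\sqrt{x^2-\nu^2}}\quad(x>|\nu|),\qquad
I(0)\le\frac\pi{4x}\,.
\end{equation}

We also need the transition asymptotics (\cite{DLMF}, 10.19.8). If
$\nu=2z+tz^{1/3}$ and $z\to\infty$, then, uniformly for bounded $t$,
\begin{equation}\label{eAiry}
z^{1/3}J_\nu(2z)\to\Ai(t),\qquad z^{1/3}Y_\nu(2z)\to-\Bi(t).
\end{equation}
Since the Wronskian of $\Ai$ and $\Bi$ is $1/\pi$, the continuous argument of
$\Bi+i\Ai$ that vanishes at $+\infty$ is
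\begin{equation}\label{eChi}
\chi(t)=\frac1\pi\int_t^\infty\frac{du}{\Ai(u)^2+\Bi(u)^2}\,.
\end{equation}

\subsection{Counting the zeros}

Set $\cN(\mu)=\vt_{-\mu}(2z)/\pi$, and recall the definition \eqref{eN0} of
$\cN_0$.

\begin{proposition}\label{pA}
{\rm(a)} $\cN(\mu)-\cN(-\mu)=\mu$.

{\rm(b)} $\cN_0(\mu)\le\cN(\mu)\le\cN_0(\mu)+\frac14$.

{\rm(c)} $\cN$ is convex, $0<\cN'<1$, and $\cN$ maps $\R$ onto $(0,\infty)$.

{\rm(d)} As $z\to\infty$, we have $\cN(-2z-tz^{1/3})\to\chi(t)/\pi$ uniformly
for bounded $t$. For all large $z$ and all $t\ge1$, we have
$\cN(-2z-tz^{1/3})\lesssim2^{-t}$.
\end{proposition}

\begin{proof}
Part (a) is the second formula in \eqref{eW}.

(b) The function $\cN_0$ also satisfies (a), so it suffices to take
$\mu=-\nu\le0$. With $x=2z$, put
$$
W(x)=\pi\cN_0(-\nu)=\int_0^\pi(x\cos p-\nu)_+\,dp .
$$
Then $W=0$ for $x\le\nu$, $W'(x)=\sqrt{x^2-\nu^2}/x$ for $x>\nu$, and
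$W(x)=x-\pi\nu/2+o(1)$ as $x\to\infty$. By \eqref{eW} and \eqref{eM}, the
difference $\vt_\nu-W$ is nondecreasing in $x$. It tends to $0$ as $x\to0$, and
to $\pi/4$ as $x\to\infty$ by \eqref{eInf}.

(c) By \eqref{eNich},
$$
\cN'(\mu)=\frac{I(-\mu)}{I(\mu)+I(-\mu)}\,.
$$
This lies in $(0,1)$ and is increasing, because $I$ is decreasing. For
$\nu\ge2z$ we have $0\le\vt_\nu(2z)\le\pi/4$ by (b), and
$J_\nu(2z)/Y_\nu(2z)\to0$ as $\nu\to+\infty$. So $\cN(-\infty)=0$, and then
$\cN(+\infty)=+\infty$ by (a).

(d) By \eqref{eAiry}, the first statement holds modulo $2\Z$. At $t=0$ we have
$0\le\cN\le1/4$ by (b), and $\chi(0)=\pi/6$. So the branches agree there, and
by continuity they agree on every bounded interval.

By \eqref{eNich}, $M_\nu^2$ is log-convex in $\nu$. The value of $\Ai^2+\Bi^2$
is $0.50\ldots$ at $0$ and $1.47\ldots$ at $1$, more than twice as large.
Hence \eqref{eAiry} and log-convexity give, for large $z$,
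$$
M_\nu(2z)^2\gtrsim z^{-2/3}\,2^t,\qquad\nu=2z+tz^{1/3},\quad t\ge1 .
$$
Since $I(\nu)\le I(0)\lesssim1/z$ by \eqref{eM}, formula \eqref{eNich} yields
$\cN'(-\nu)\lesssim z^{-1/3}2^{-t}$. Integrate this from $\nu$ to infinity.
\end{proof}

The function $J_{-\mu}(2z)$ vanishes exactly when $\cN(\mu)$ is an integer.
So parts (b) and (c) give the following

\begin{corollary}\label{cA}
The real zeros of $\mu\mapsto J_{-\mu}(2z)$ are the numbers
$\mu_k=\cN^{-1}(k)$, $k=1,2,\dots$. The differences $\mu_{k+1}-\mu_k$ are
nonincreasing and at least $1$, and $k-\frac14\le\cN_0(\mu_k)\le k$.
\end{corollary}

\end{document}
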